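# Distortion of stabilizers of conjugacy classes in Out(Fₙ)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamenstädt and Hensel proved that the stabilizer in $\mathrm{Out}(F_{2g})$ of the boundary class of a once-punctured surface is a Lipschitz retract. We determine the distortion of the stabilizer of every finite set of conjugacy classes in $F_n$. If $F_n$ is freely indecomposable relative to the set, the stabilizer is an equivariant Lipschitz retract. In five sporadic cases, all of rank at most four, it is a Lipschitz retract. In every other nontrivial case its distortion is exactly exponential. We also prove a version for $\mathrm{Aut}(F_n)$.

## 1. Introduction

Let $H\le G$ be finitely generated groups, each with its own word metric. The *distortion* of $H$ is the function $\ell\mapsto\max\{|h|_H: h\in H,\ |h|_G\le \ell\}$. It is *exactly exponential* if, for large $\ell$, it lies between $\lambda^\ell$ and $\Lambda^\ell$ for some $1<\lambda\le\Lambda$.

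We call $H$ a *Lipschitz retract* if some Lipschitz map $r:G\to H$ is the identity on $H$. It is an *equivariant* Lipschitz retract if we can also arrange that $r(hg)=h\,r(g)$ for all $h\in H$, $g\in G$. Lipschitz retracts are undistorted, meaning that their distortion is at most linear.

Let $F=F_n$ with $n\ge2$, and let $\mathcal C$ be a nonempty finite set of nontrivial conjugacy classes of $F$. The *McCool group* $\mathrm{Mc}(\mathcal C)\le \mathrm{Out}(F)$ consists of the elements fixing every class in $\mathcal C$. It is finitely presented [Mc]. It has finite index in the setwise stabilizer $\widehat{\mathrm{Mc}}(\mathcal C)$ of $\mathcal C\cup\mathcal C^{-1}$. Pointwise stabilizers of infinite sets of classes give no further groups [GL, Corollary 1.6].

### Previous results

* Hamenstädt and Hensel [HH] proved that the mapping class group of an orientable surface with one puncture is a Lipschitz retract of $\mathrm{Out}(F_{2g})$. This is the case where $\mathcal C$ is the class of $[a_1,b_1]\cdots[a_g,b_g]$. They left the case of several punctures unverified. Bowditch–Iezzi [BI] and Forlini [Fo] constructed further retractions from sphere graphs and splitting graphs onto arc graphs.
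* Handel and Mosher [HM] treated free factor systems $\{[A_1],\dots,[A_k]\}$. The stabilizer is a Lipschitz retract if the *coindex* $(n-1)-\sum(\operatorname{rank}A_i-1)$ equals $1$. It is distorted if the coindex is at least $2$.
* Wigglesworth [Wi] proved that abelian subgroups of $\mathrm{Out}(F_n)$ are undistorted.

### New results

Call $\mathcal C$ *indecomposable* if there is no decomposition $F=B*D$, with $B,D\ne1$, such that every class in $\mathcal C$ has a representative in $B$ or $D$.

Call $\mathcal C$ *exceptional* if, for some basis $a,b,\dots$ of $F$, the roots of its classes are, up to conjugacy and inversion, one of
$$n=2:\ \{a\},\ \{a,b\};\qquad n=3:\ \{[a,b]\},\ \{[a,b],c\};\qquad n=4:\ \{[a,b],[c,d]\}.$$

**Theorem A.** *Let $\mathrm{Mc}(\mathcal C)\le M\le\widehat{\mathrm{Mc}}(\mathcal C)$.*

1. *If $\mathcal C$ is indecomposable, $M$ is an equivariant Lipschitz retract of $\mathrm{Out}(F)$.*
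2. *If $\mathcal C$ is exceptional, $M$ is a Lipschitz retract of $\mathrm{Out}(F)$.*
3. *In all other cases, the distortion of $M$ in $\mathrm{Out}(F)$ is exactly exponential.*

For example, if $n\ge4$ and $w\neq1$, the stabilizer of $[w]$ is undistorted if and only if $w$ lies in no proper free factor.

The boundary classes of a compact surface form an indecomposable set: in a suitable basis their Whitehead graph is a circle, and Whitehead's lemma [St] applies. So the theorem of [HH] is one case of the following.

**Corollary B.** *Let $S$ be any compact connected surface with $\partial S\neq\emptyset$ and $\chi(S)<0$, orientable or not. The extended mapping class group of its interior is an equivariant Lipschitz retract of $\mathrm{Out}(\pi_1S)$.*

**Theorem C.** *Let $w\in F$ represent a class in $\mathcal C$, let $M$ be as in Theorem A, and put*
$$A=\{\alpha\in\mathrm{Aut}(F):\alpha(w)=w,\ [\alpha]\in M\}.$$
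*If $\mathcal C$ is indecomposable, $A$ is an equivariant Lipschitz retract of $\mathrm{Aut}(F)$. If $\mathcal C$ is exceptional, $A$ is undistorted. Otherwise its distortion is exactly exponential.*

In particular, Artin's copy of the braid group $B_n$ is an equivariant Lipschitz retract of $\mathrm{Aut}(F_n)$. Here $w=x_1\cdots x_n$ and $\mathcal C=\{[x_1],\dots,[x_n],[w]\}$.

Part (2) of Theorem A follows quickly from [HM]. The new content is in (1) and (3). When $\mathcal C$ is carried by a free factor system of coindex at least $2$, distortion can also be deduced from [HM]. Part (3) adds a matching upper bound and settles coindex $1$, where $M$ is distorted although the stabilizer of the free factor system is not. Our proof of (3) is self-contained apart from classical results, and our proof of (1) does not use [HH].

## 2. Conventions

An isometric action is *proper* if, for each point $o$ and each $R$, only finitely many elements move $o$ by at most $R$.

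A finite-index subgroup $H'$ of a finitely generated group $H$ is an equivariant Lipschitz retract: choose a right transversal containing $1$ and send $h't$ to $h'$. Being a Lipschitz retract and having exactly exponential distortion are both commensurability invariants. So it suffices to prove Theorem A(1) for $\widehat{\mathrm{Mc}}(\mathcal C)$, and the other parts for $\mathrm{Mc}(\mathcal C)$.

Let $Q$ be a free group of finite rank at least $2$. A *$Q$-tree* is a simplicial tree with a free minimal $Q$-action. Its space of ends is identified with $\partial Q$, and each edge partitions $\partial Q$ into two nonempty clopen sets.

A *collapse* $T\to T'$ of $Q$-trees contracts the edges in some $Q$-invariant set. The surviving edges correspond bijectively to the edges of $T'$ and keep their partitions. A collapse maps geodesics onto geodesics and axes onto axes.

Let $K(Q)$ be the $1$-skeleton of the spine of Outer space. Its vertices are the $Q$-trees without vertices of valence two, up to equivariant isomorphism. Its edges are given by collapses. It is connected and locally finite, and $\mathrm{Out}(Q)$ acts properly and cocompactly [CV]. The tree $[\alpha]T$ is $T$ with $g$ acting as $\alpha^{-1}(g)$.

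For a finitely generated nonabelian $H\le Q$, let $T_H\subset T$ be the minimal $H$-invariant subtree, which is the union of the axes of elements of $H$. A collapse $T\to T'$ restricts to a collapse $T_H\to T'_H$. After erasing vertices of valence two, we obtain a $1$-Lipschitz map
$$K(Q)\to K(H),\qquad T\mapsto T_H. \tag{2.1}$$
Maps between graphs are always considered on vertex sets.

## 3. Surfaces

Let $S$ be as in Corollary B and let $Q=\pi_1S$. Let $\mathrm{Mod}(S)\le\mathrm{Out}(Q)$ be the group induced by all homeomorphisms of $S$. This is the extended mapping class group of the interior of $S$. By the Dehn–Nielsen–Baer theorem [ZVC, §5.7], it is the stabilizer of the set of conjugacy classes of boundary subgroups.

A *filling arc system* is an isotopy class of systems of disjoint, essential, pairwise nonisotopic proper arcs that cut $S$ into discs. Endpoints may slide along $\partial S$. Let $\mathcal A(S)$ be the graph of filling arc systems, with edges given by inclusion. The tree $T_A$ dual to the lifts of $A$ to $\widetilde S$ is a vertex of $K(Q)$. The map $A\mapsto T_A$ is $\mathrm{Mod}(S)$-equivariant and $1$-Lipschitz.

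The next construction uses Dunwoody's patterns [Du].

**Proposition 3.1.** *There is a $1$-Lipschitz map $\mathsf a:K(Q)\to\mathcal A(S)$ with $\mathsf a(T_A)=A$ for all $A$. Consequently, orbit maps $\mathrm{Mod}(S)\to K(Q)$ are quasi-isometric embeddings.*

*Proof.* Fix a triangulation of $S$, as a $\Delta$-complex, with exactly one vertex on each boundary circle. To each vertex $p$ of $\widetilde S$ assign, $Q$-equivariantly, a set $\Theta(p)$ of three distinct points of $\partial Q$. If $p$ lies on a boundary line $L$ of $\widetilde S$, require $\Theta(p)$ to contain both ends of $L$. This is possible because $Q$ acts freely on vertices.

Given $T$, define an equivariant map $f_T:\widetilde S\to T$ as follows.

* Send each vertex $p$ to the median of $\Theta(p)$ in $T$.
* Send each edge at constant speed to a geodesic.
* Send each triangle onto the possibly degenerate tripod spanned by the images of its vertices. Do this so that the preimage of each edge midpoint of the tripod is one arc joining two sides.

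For an edge $e$ of $T$, let $P_e$ be the preimage of its midpoint. The union of the $P_e$ projects to a compact properly embedded $1$-manifold $P\subset S$. Since $Q$ acts freely on the edges of $T$, each $P_e$ projects homeomorphically onto a union of components of $P$. In particular, closed components of $P$ lift to closed curves, so they bound discs in $S$.

Let $L$ be a boundary line with stabilizer $\langle z\rangle$. Its vertices are the points $z^ip$ for a single $p$, and $f_T(p)$ lies on the axis of $z$. Thus $f_T$ maps $L$ homeomorphically onto that axis. Hence
$$|L\cap P_e|=\begin{cases}1&\text{if $e$ lies on the axis of $z$,}\\0&\text{otherwise.}\end{cases}\tag{3.1}$$
Every arc of $P_e$ therefore joins two distinct boundary lines, and projects to an essential arc. Let $\mathsf a(T)$ be the set of isotopy classes of the arcs of $P$.

*The system fills.* Otherwise some homotopically nontrivial loop misses the arcs of $P$. Push it off the discs bounded by the closed components of $P$; these discs are disjoint from the arcs. A lift of the loop is now mapped by $f_T$ into a single component of the complement of the edge midpoints. So a nontrivial element of $Q$ fixes a vertex of $T$, a contradiction.

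*The map is $1$-Lipschitz.* The point $f_T(p)$ lies on the side of $e$ containing at least two points of $\Theta(p)$. So the partition of $\partial Q$ defined by $e$ determines $P_e$ triangle by triangle. It therefore determines which pairs of boundary lines are joined by arcs of $P_e$. Such a pair determines the isotopy class of the projected arc. Hence $\mathsf a(T')\subset\mathsf a(T)$ whenever $T'$ is a collapse of $T$.

*It is a retraction.* Let $e$ be the edge of $T_A$ dual to a lifted arc joining boundary lines $L$ and $L'$. The stabilizers of $L$ and $L'$ are the only boundary subgroups whose axes contain $e$. By (3.1), $P_e$ has exactly one arc, and it joins $L$ to $L'$. Thus $\mathsf a(T_A)=A$.

It follows that $\mathcal A(S)$ is connected and embeds isometrically and equivariantly in $K(Q)$. The action of $\mathrm{Mod}(S)$ on it is therefore proper. It is cocompact because $S$ is assembled from a bounded number of polygons, with a bounded number of sides, in finitely many ways. The Švarc–Milnor lemma gives the last assertion. ∎

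The map $\mathsf a$ depends on choices. To obtain equivariance we use injective metric spaces, through three published facts.

* **(I1)** The extended mapping class group of an orientable finite-type surface acts properly and coboundedly on an injective metric space [HHP]. For the low-complexity cases, where the group is hyperbolic, see also [La].
* **(I2)** The fixed set of a finite group of isometries of an injective space is nonempty and injective [La, Proposition 1.2].
* **(I3)** Let $E$ be injective. Let $\Delta(E)$ be the set of functions $f:E\to\mathbb R$ with $f(x)+f(y)\ge d(x,y)$ for all $x,y$. There is an $\mathrm{Isom}(E)$-equivariant map $p:\Delta(E)\to E$ with $d(p(f),p(f'))\le\|f-f'\|_\infty$. This is Dress's retraction onto the injective hull [La, Propositions 3.1 and 3.7].

**Lemma 3.2.** *$\mathrm{Mod}(S)$ acts properly and coboundedly on an injective space $E_S$.*

*Proof.* By (I1) we may assume that $S$ is nonorientable. Let $S^+$ be its orientation cover, with fundamental group $Q^+$. Let $\iota\in\mathrm{Mod}(S^+)$ be the deck involution and $C$ its centralizer.

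Conjugation identifies $Q$ with the preimage of $\langle\iota\rangle$ in $\mathrm{Aut}(Q^+)$. The preimage of $C$ normalizes $Q$, so its elements extend uniquely to automorphisms of $Q$. These extensions preserve the family of boundary subgroups, which are the maximal cyclic subgroups containing boundary subgroups of $Q^+$. Conversely, every homeomorphism of $S$ lifts to $S^+$. Hence $C/\langle\iota\rangle\cong\mathrm{Mod}(S)$.

Let $E_S$ be the fixed set of $\iota$ in $E_{S^+}$. It is injective by (I2), and $C/\langle\iota\rangle$ acts properly on it.

Fix $o\in E_S$ and $R$ such that $\mathrm{Mod}(S^+)o$ is $R$-dense in $E_{S^+}$. Given $x\in E_S$, choose $\gamma$ with $d(\gamma o,x)\le R$. Then $\gamma^{-1}\iota\gamma$ moves $o$ by at most $2R$. So it equals one of finitely many conjugates $\gamma_i^{-1}\iota\gamma_i$, chosen independently of $x$. Now $\gamma\gamma_i^{-1}\in C$ and $d(\gamma\gamma_i^{-1}o,x)\le R+d(o,\gamma_io)$. Thus the action is cobounded. ∎

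**Proposition 3.3.** *There is a $\mathrm{Mod}(S)$-equivariant Lipschitz map $\pi_S:K(Q)\to E_S$.*

*Proof.* Fix $T_0\in K(Q)$ and $o\in E_S$. By Proposition 3.1 there is $L$ such that
$$d(mo,m'o)\le L\,d(mT_0,m'T_0)+L\qquad\text{for all }m,m'\in\mathrm{Mod}(S).$$
For $T\in K(Q)$ and $x\in E_S$ put
$$h_T(x)=L+\inf_{m\in\mathrm{Mod}(S)}\big(d(x,mo)+L\,d(mT_0,T)\big).$$
The triangle inequality gives $h_T\in\Delta(E_S)$ and $\|h_T-h_{T'}\|_\infty\le L\,d(T,T')$. Also $h_{mT}=h_T\circ m^{-1}$. Set $\pi_S(T)=p(h_T)$, using (I3). ∎

## 4. Lifting through an abelian normal subgroup

The following lemma lets us recover twisting coordinates from nondistortion alone.

**Lemma 4.1.** *Let $G$ be finitely generated and let $Z\trianglelefteq M\le G$. Assume that:*

* *$Z\cong\mathbb Z^k$ is undistorted in $G$, and its centralizer $M_1$ in $M$ has finite index;*
* *$M/Z$ acts properly and coboundedly by isometries on a metric space $X$;*
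* *there is an $M$-equivariant Lipschitz map $\mu:G\to X$.*

*Then $M$ is finitely generated and is an equivariant Lipschitz retract of $G$.*

*Proof.* Identify $Z$ with the integer lattice in $V=\mathbb R^k$, with the sup norm. Conjugation gives a linear action $v\mapsto m\cdot v$ of $M$ on $V$, trivial on $M_1$. We first construct a Lipschitz map $\tau:G\to V$ satisfying
$$\tau(zg)=z+\tau(g)\quad(z\in Z),\qquad \sup_{g\in G}\|\tau(mg)-m\cdot\tau(g)\|<\infty\quad\text{for each }m\in M.\tag{4.1}$$

Choose $L$ with $\|z-z'\|\le L\,d_G(z,z')$ on $Z$. McShane's formula
$$f_j(g)=\inf_{z\in Z}\big(z_j+L\,d_G(z,g)\big)$$
defines a real-valued $L$-Lipschitz function on $G$ with $f_j(zg)=z_j+f_j(g)$. Put
$$\sigma_j(g)=\sup_{m\in M_1}\big(f_j(mg)-f_j(m)\big).$$
Each term has absolute value at most $L|g|_G$, so $\sigma=(\sigma_j):G\to V$ is well defined. It is $L$-Lipschitz. Since $M_1$ centralizes $Z$, we have $\sigma(zg)=z+\sigma(g)$. For $h\in M_1$, reindexing gives
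$$\sigma_j(hg)=\sup_{m\in M_1}\big(f_j(mg)-f_j(mh^{-1})\big),$$
and therefore $\|\sigma(hg)-\sigma(g)\|\le L|h|_G$ for all $g$.

Let $t_1,\dots,t_q$ represent $M/M_1$, and define
$$\tau(g)=\frac1q\sum_i t_i\cdot\sigma(t_i^{-1}g).$$
This map is Lipschitz and satisfies the first part of (4.1). For $m\in M$, write $m^{-1}t_i=t_{i'}h_i$, where $h_i\in M_1$ and $i\mapsto i'$ is a permutation. Then
$$t_i\cdot\sigma(t_i^{-1}mg)=mt_{i'}\cdot\sigma(h_i^{-1}t_{i'}^{-1}g).$$
This differs from $mt_{i'}\cdot\sigma(t_{i'}^{-1}g)$ by an amount bounded independently of $g$. Summing proves (4.1).

Let $o=\mu(1)$. Choose $R\ge\max(1,\|\tau(1)\|)$ such that $Mo$ is $R$-dense in $X$, and put
$$\Omega=\{g\in G: d(\mu(g),o)\le R,\ \|\tau(g)\|\le R\}.$$
Every coset $Mg$ meets $\Omega$: first use $M$ to adjust $\mu$, then use $Z$ to adjust $\tau$. Choose a transversal $\Omega_0\subset\Omega$ for $M\backslash G$ containing $1$. Define $r(m\omega)=m$ for $m\in M$ and $\omega\in\Omega_0$. This is an equivariant retraction.

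Let $s$ belong to a finite symmetric generating set of $G$. Every value $m=r(g)^{-1}r(gs)$ satisfies $\omega s=m\omega'$ for some $\omega,\omega'\in\Omega_0$. Applying $\mu$ shows that $d(o,mo)$ is uniformly bounded. By properness, $m=zp$ with $z\in Z$ and $p$ in a fixed finite subset of $M$. Now
$$z=\tau(\omega s)-\tau(p\omega'),$$
and both terms are uniformly bounded, the second by (4.1).

So $r(g)^{-1}r(gs)$ takes only finitely many values. These values generate $M$, and $r$ is Lipschitz. ∎

## 5. The retractions

### Proof of Theorem A(1)

Let $\mathcal C$ be indecomposable, $M=\widehat{\mathrm{Mc}}(\mathcal C)$ and $G=\mathrm{Out}(F)$. We use the following facts about the canonical JSJ tree $J$ of $F$ relative to $\mathcal C$. They are due to Guirardel and Levitt; see [GL, §§2.2–2.4], which builds on [GL2, Le].

* **(J1)** The tree $J$, which may be a point, is $M$-invariant and has infinite cyclic edge stabilizers. The quotient $J/F$ is finite. Each vertex group is cyclic, rigid or flexible, and $M$ preserves these types.
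* **(J2)** A flexible vertex group $Q$ is self-normalizing and equals $\pi_1S$ for a surface $S$ as in Section 3. Its boundary subgroups are exactly its maximal cyclic subgroups that contain an incident edge group or a representative of a class in $\mathcal C$.
* **(J3)** Let $M^0\le\mathrm{Mc}(\mathcal C)$ be the subgroup acting trivially on $J/F$. Consider the restriction homomorphism
$$\rho:M^0\to\prod_{v\in J/F}\mathrm{Out}(F_v).$$
Its kernel is the group of twists $\mathcal T$, which is finitely generated abelian. Its image projects to a finite group at each nonflexible vertex. The image contains a finite-index subgroup of $\prod_{v\text{ flexible}}\mathrm{Mod}(S_v)$.

The subgroup $M^0$ is normal and of finite index in $M$. We verify the hypotheses of Lemma 4.1.

*The subgroup $Z$.* The group $\mathcal T$ is generated by the twists associated with pairs $(e,z)$, where $e$ is an oriented edge with origin $v$, and $z$ generates the infinite cyclic centralizer of $F_e$ in $F_v$. Such a twist depends only on the $F$-orbit of the pair. So these twists form a finite set, which $M$ permutes by conjugation.

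Thus $\mathcal T$ is normal in $M$ and is centralized by a finite-index subgroup. Let $Z$ be the subgroup of $N$-th powers in $\mathcal T$, where $N$ is the order of the torsion subgroup. Then $Z$ is free abelian, normal in $M$, and of finite index in $\mathcal T$. It is undistorted in $G$ by [Wi].

*The map $\mu$.* Fix $T_0\in K(F)$. Let $Q=\pi_1S$ be a flexible vertex group, and let $M_Q\ge M^0$ be the stabilizer in $M$ of its conjugacy class. By (J1) and (J2), restriction defines a homomorphism $\mathrm{res}:M_Q\to\mathrm{Mod}(S)$. By (2.1) and Proposition 3.3, the map
$$\mu_Q:G\to E_S,\qquad \mu_Q(g)=\pi_S\big((gT_0)_Q\big),$$
is Lipschitz and $M_Q$-equivariant.

To account for permutations of the surfaces, put
$$X_Q=\{f:M\to E_S\mid f(hm)=\mathrm{res}(h)f(m)\text{ for all }h\in M_Q,\ m\in M\}.$$
Give $X_Q$ the sup metric and the isometric $M$-action $(m'f)(m)=f(mm')$. The map $G\to X_Q$ sending $g$ to the function $m\mapsto\mu_Q(mg)$ is Lipschitz and $M$-equivariant.

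Let $X$ be the product of the $X_Q$, taking one $Q$ from each $M$-orbit of conjugacy classes of flexible vertex groups. An empty product is a point. We obtain an $M$-equivariant Lipschitz map $\mu:G\to X$.

*The action on $X$.* Evaluation at representatives $t_1,\dots,t_q$ of $M_Q\backslash M$ identifies $X_Q$ with $E_S^q$. An element $h\in M^0$ acts on the $i$-th factor by $\mathrm{res}(t_iht_i^{-1})$. This is the restriction of $h$ to the vertex group $t_i^{-1}(Q)$, transported to $Q$ by $t_i$.

So $X$ has one factor for each flexible vertex of $J/F$, and $M^0$ acts on that factor through the corresponding coordinate of $\rho$. By (J3), the resulting homomorphism
$$M^0/Z\to\prod_{v\text{ flexible}}\mathrm{Mod}(S_v)$$
has finite kernel and finite-index image. Hence $M^0/Z$, and therefore $M/Z$, acts properly and coboundedly on $X$. Lemma 4.1 completes the proof. ∎

### Proof of Theorem A(2)

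Let $\mathcal F$ consist of the conjugacy classes of the smallest free factors containing the individual classes of $\mathcal C$. In the five exceptional cases it is represented by
$$\{\langle a\rangle\},\quad\{\langle a\rangle,\langle b\rangle\},\quad\{\langle a,b\rangle\},\quad\{\langle a,b\rangle,\langle c\rangle\},\quad\{\langle a,b\rangle,\langle c,d\rangle\}.$$
Each is a free factor system of coindex $1$, so $\mathrm{Stab}(\mathcal F)$ is a Lipschitz retract by [HM]. It contains $\mathrm{Mc}(\mathcal C)$. The index is finite because, by Nielsen's theorem, every automorphism of $\langle a,b\rangle$ sends $[a,b]$ to a conjugate of $[a,b]^{\pm1}$. ∎

## 6. The exponential lower bound

Let $B$ be a free group of finite rank at least $2$. Call $c\in B\setminus\{1\}$ *ordinary* unless $B$ has rank $2$ and $c$ is conjugate to a power of the commutator of a basis.

Given a basis, a *letter* is a basis element or its inverse. A *turn* is an unordered pair of distinct letters. A reduced word $xy$ of length two makes the turn $\{x^{-1},y\}$; these are the two directions at its middle vertex in the Cayley tree. For $g\ne1$, let $n_\varepsilon(g)$ be the number of times the cyclically reduced cyclic word of $g$ makes the turn $\varepsilon$.

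**Lemma 6.1.** *If $c$ is ordinary, then for every $N$ there is a basis of $B$ containing an element $a$ with $n_{\{a,a^{-1}\}}(c)>N$.*

*Proof.* Fix any basis and write $c$ as a reduced cyclic word. For a basis element $x$, let $c_x$ be the cyclic sequence obtained by deleting all letters $x^{\pm1}$, without reducing.

Suppose some $c_x$ has consecutive letters $y,t$ with $t\ne y^{-1}$. These may be the same occurrence if $c_x$ has length one. Apply the Nielsen automorphism $y\mapsto yx^k$. The exponent of $x$ between consecutive letters $y',t'$ of $c_x$ changes by
$$k\big(\mathbf 1_{y'=y}-\mathbf 1_{t'=y^{-1}}\big).$$
This is zero whenever $t'=y'^{-1}$, so no letters of $c_x$ cancel. The exponent between $y$ and $t$ increases by $k$. For large $k$, this change of basis proves the lemma.

Otherwise every $c_x$ is empty or has the form $(yy^{-1})^j$. Then $c$ is not a power of a basis element, so it involves two basis elements $a,b$. There is no third basis element $x$, since $c_x$ would involve both $a$ and $b$. The $a$-letters of $c$ alternate in sign, and so do the $b$-letters. As $c$ is reduced, $a$-letters and $b$-letters alternate. So $c$ is conjugate to a power of $[a,b]$, a contradiction. ∎

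For a basis $a,b_1,\dots,b_s$, let $\Gamma$ be the cycle graph whose vertices are the letters in the cyclic order
$$a,\ a^{-1},\ b_1,\ b_1^{-1},\ \dots,\ b_s,\ b_s^{-1}.$$
Its edges are turns. For an edge $e$ of a $B$-tree and $g\ne1$, let $i_e(g)$ be the number of translates of $e$ in a fundamental segment of the axis of $g$.

The next lemma is a quantitative form of Whitehead's cut-vertex argument; compare [St].

**Lemma 6.2.** *For every edge $e$ of every $B$-tree, there is an edge $\varepsilon$ of $\Gamma$ such that $n_\varepsilon(g)\le i_e(g)$ for all $g\ne1$.*

*Proof.* Colour $\partial B$ with two colours according to the partition defined by $e$. Root the Cayley tree at $1$. Call a vertex *mixed* if the rays from $1$ through it end in points of both colours. The root is mixed. Since the colour classes are clopen, only finitely many vertices are mixed.

Let $v$ be a mixed vertex farthest from the root. Each direction at $v$ pointing away from the root leads to points of only one colour, and both colours occur. These directions comprise all the letters, or all but one. They therefore span a connected subgraph of $\Gamma$. So some edge $\varepsilon$ of $\Gamma$ joins two directions of different colours.

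Now $n_\varepsilon(g)$ counts the cosets $h\langle g\rangle$ for which the Cayley axis of $hgh^{-1}$ makes the turn $\varepsilon$ at $v$. The ends of any such axis have different colours. The number of all cosets for which the two ends have different colours is $i_e(g)$. ∎

Now suppose $F=B*D$ with $D\neq 1$. For $u\in B$, define $\alpha_u\in\mathrm{Aut}(F)$ by
$$\alpha_u|_B=\mathrm{id},\qquad\alpha_u(d)=u^{-1}du\quad(d\in D).$$
For $\theta\in\mathrm{Aut}(B)$ and $\hat\theta=\theta*\mathrm{id}_D$, we have
$$\alpha_{\theta^k(u)}=\hat\theta^{\,k}\alpha_u\hat\theta^{-k}.\tag{6.1}$$
So for fixed $u$ and $\theta$, these automorphisms have word length $O(k)$ in $\mathrm{Aut}(F)$. This source of short elements comes from [HM], as does the use below of basepoints projected to minimal subtrees.

**Proposition 6.3.** *Let $c\in B$ be ordinary. Let $H\le\mathrm{Out}(F)$ be a finitely generated subgroup that fixes $[c]$ and contains $[\alpha_u]$ for every $u\in B$. Then there are $a\in B$, $\theta\in\mathrm{Aut}(B)$ and $C>0$ such that*
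$$\big|[\alpha_{\theta^k(a)}]\big|_H\ge 5^k/C\qquad\text{for all }k\ge1.$$

*Proof.* **Step 1: paths along which $c$ stays short.** Fix $T_0\in K(F)$ and a finite symmetric generating set of $H$. For each generator $h$, choose a path of positive length in $K(F)$ from $T_0$ to $hT_0$. Let $\ell$ bound the lengths of these paths. Let $N$ bound the translation length of $c$ in all their trees, with edges of length one.

Since $H$ fixes $[c]$, translating and concatenating these paths gives the following. For $1\ne\phi\in H$ there is a path
$$T_0,T_1,\dots,T_m=\phi T_0,\qquad 1\le m\le\ell|\phi|_H,\tag{6.2}$$
along which $c$ has translation length at most $N$.

**Step 2: the words.** By Lemma 6.1, choose a basis $a,b_1,\dots,b_s$ of $B$ with
$$n_{\{a,a^{-1}\}}(c)>N.\tag{6.3}$$
Put
$$v=(b_1^2\cdots b_s^2)\,a\,(b_1^2\cdots b_s^2),\qquad\theta(a)=v,\qquad\theta(b_i)=vb_i.$$
The images generate $B$, so $\theta$ is an automorphism. The word $v$ makes every turn that is an edge of $\Gamma$, except $\{a,a^{-1}\}$.

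Fix $k\ge1$ and let $u=\theta^k(a)$. This is a positive word of length at least $5^k$. It is a concatenation of blocks $v$ and $vb_i$, and in particular it contains no $a^2$. Take a path (6.2) for $\phi=[\alpha_u]$. We will show that $|u|\le C'm$, with $C'$ independent of $k$.

**Step 3: a chain of conjugates of $c$.** Fix $1\ne d\in D$, and let $\xi=d^{+\infty}\in\partial F\setminus\partial B$. Let $R_j=(T_j)_B$, keeping the cell structure of $T_j$. Let $x_j\in R_j$ be the projection of $\xi$ to $R_j$.

In $R_j/B$, take a shortest path from the image of $x_j$ to the loop representing $c$. This path crosses each edge at most once. Following it, going around the loop and returning gives a $B$-conjugate $c_j$ of $c$ such that
$$[x_j,c_jx_j]\text{ contains at most $N+2$ edges from each $B$-orbit.}\tag{6.4}$$

Choose $c_0$ independently of $k$. Since $\alpha_u$ is the identity on $B$ and $\alpha_u^{-1}(\xi)=u\xi$, the pointed $B$-tree $(R_m,x_m)$ is $(R_0,ux_0)$. We may therefore take $c_m=uc_0u^{-1}$.

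The collapse between $T_j$ and $T_{j+1}$, in whichever direction it goes, restricts to a collapse between $R_j$ and $R_{j+1}$. It sends basepoint to basepoint, because a ray to $\xi$ with no edge in the minimal subtree maps to another such ray. So in the collapsed tree both $c_j$ and $c_{j+1}$ satisfy (6.4). For any edge $e$ of that tree,
$$i_e(c)\le N,\qquad i_e(c_jc_{j+1})\le2N+4.$$
Here $c_jc_{j+1}\neq1$, since no nontrivial element of a free group is conjugate to its inverse.

Let $\varepsilon_j$ be the edge of $\Gamma$ given by Lemma 6.2 for $e$. Then $n_{\varepsilon_j}(c)\le N$, so by (6.3),
$$\varepsilon_j\ne\{a,a^{-1}\},\qquad n_{\varepsilon_j}(c_jc_{j+1})\le2N+4.\tag{6.5}$$

**Step 4: covering the segment $[1,u]$.** Work in the Cayley tree of the chosen basis. Let $L_j$ be the axis of $c_j$. Let $\beta_j$ be the bridge from $L_j$ to $L_{j+1}$, taken to be empty if they meet. Fix a vertex $p\in L_0$, independently of $k$. Then $up\in L_m$, so the set
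$$[1,p]\ \cup\ \bigcup_{j=0}^mL_j\ \cup\ \bigcup_{j=0}^{m-1}\beta_j\ \cup\ [up,u]$$
is connected and contains $[1,u]$. We bound the overlap of $[1,u]$ with each piece.

* The first and last pieces have length $|p|$.
* Let $\|c\|$ be the cyclic length of $c$. By (6.3), every segment of $L_j$ longer than $\|c\|$ contains $a^{\pm2}$. The word $u$ does not, so the overlap with $L_j$ has length at most $\|c\|$.
* The bridge between the disjoint axes of two tree isometries lies in a fundamental segment of the axis of their product. By (6.5), $\beta_j$ therefore makes the turn $\varepsilon_j$ at most $2N+4$ times. Every block of $u$ makes this turn. So the overlap contains at most $2N+4$ whole blocks, and has length at most $(2N+6)(|v|+1)$.

All these bounds are independent of $k$. Hence $5^k\le|u|\le C'm\le C'\ell\,|[\alpha_u]|_H$. ∎

**Proof of the lower bound in Theorem A(3).** Since $\mathcal C$ is not indecomposable, write $F=B*D$ with $B,D\ne1$ and every class of $\mathcal C$ represented in a factor. If one factor contains no such representative, move all but one of its basis elements into the other factor. Now every factor of rank at least $2$ contains a representative of a class of $\mathcal C$.

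If none of these representatives were ordinary, both factors would have rank at most $2$, and the classes in each rank-two factor would be powers of its commutator. Then $\mathcal C$ would be exceptional. So we may assume that $B$ has rank at least $2$ and contains an ordinary element $c$ with $[c]\in\mathcal C$.

Every $[\alpha_u]$ lies in $\mathrm{Mc}(\mathcal C)$. By (6.1) and Proposition 6.3, the elements $[\alpha_{\theta^k(a)}]$ have length $O(k)$ in $\mathrm{Out}(F)$ and length at least $5^k/C$ in $\mathrm{Mc}(\mathcal C)$. ∎

## 7. The exponential upper bound

We use Whitehead's theorem [LS, §I.4]. For a fixed basis of $F$, there is a finite set $W\subset\mathrm{Out}(F)$ with the following property. If the total cyclic length $\|\cdot\|$ of a finite tuple of conjugacy classes is not minimal in its orbit, then some element of $W$ strictly decreases it. The argument below is a quantitative version of McCool's proof of finite generation [Mc].

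**Proposition 7.1.** *For every $\mathcal C$, the distortion of $M=\mathrm{Mc}(\mathcal C)$ is at most exponential.*

*Proof.* Regard $\mathcal C$ as an ordered tuple, and choose a basis $x_1,\dots,x_n$ minimizing $\|\mathcal C\|$. Only finitely many tuples $\omega$ in the orbit of $\mathcal C$ have this minimal length. For each of them fix $\gamma_\omega\in\mathrm{Out}(F)$ with $\gamma_\omega\mathcal C=\omega$, taking $\gamma_{\mathcal C}=1$.

Let $\mathcal B$ be the tuple of classes of the elements $x_i$ and $x_ix_j$ for $i<j$. The set
$$Y=\{\psi\in\mathrm{Out}(F):\|\psi\mathcal B\|\le\|\mathcal B\|\}$$
is finite. Indeed, if $[\alpha]\in Y$, the axes of the $\alpha(x_i)$ are pairwise at bounded distance in the Cayley tree. By Helly's theorem for trees, some vertex is at bounded distance from all of them. After a conjugation, all the $\alpha(x_i)$ have bounded length.

Let $\phi\in M$ and $N=\|\phi\mathcal B\|$. Consider the tuple consisting of $N$ copies of $\mathcal C$ and one copy of $\phi\mathcal B$. Its length is $N\|\mathcal C\|+N$. Reduce it to minimal length by strictly decreasing steps $w_1,\dots,w_k\in W$.

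At each stage the image of $\phi\mathcal B$ has positive length. Hence $\omega_i=w_i\cdots w_1\mathcal C$ has length less than $\|\mathcal C\|+1$, and so has minimal length. Thus each step shortens the image of $\phi\mathcal B$, and $k\le N$.

The original tuple lies in the orbit of $(\mathcal C,\dots,\mathcal C,\mathcal B)$. Minimality at the end therefore gives $\psi=w_k\cdots w_1\phi\in Y$. With $\omega_0=\mathcal C$, we have
$$\phi^{-1}=(\psi^{-1}\gamma_{\omega_k})\,(\gamma_{\omega_k}^{-1}w_k\gamma_{\omega_{k-1}})\cdots(\gamma_{\omega_1}^{-1}w_1\gamma_{\omega_0}).$$
Every factor fixes $\mathcal C$ and belongs to a finite set independent of $\phi$. So $|\phi|_M\le C(\|\phi\mathcal B\|+1)$ for a constant $C$.

Each generator of $\mathrm{Out}(F)$ multiplies cyclic lengths by at most a fixed factor. Hence $\|\phi\mathcal B\|$ is at most exponential in $|\phi|_{\mathrm{Out}(F)}$. ∎

This completes the proof of Theorem A.

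## 8. Proof of Theorem C

The image $\bar A$ of $A$ in $\mathrm{Out}(F)$ is the stabilizer of $[w]$ in $M$, so Theorem A applies to it. The kernel of $A\to\bar A$ is the infinite cyclic central subgroup $Z$ generated by conjugation by the root of $w$. In particular, $A$ is finitely generated.

The homomorphism $\mathrm{Aut}(F)\to\mathrm{Out}(F*\mathbb Z)$ given by $\alpha\mapsto[\alpha*\mathrm{id}]$ is injective. The image of $Z$ is undistorted by [Wi], so $Z$ is undistorted in $\mathrm{Aut}(F)$.

*The retraction.* Suppose $\mathcal C$ is indecomposable. Compose $\mathrm{Aut}(F)\to\mathrm{Out}(F)$ with the equivariant Lipschitz retraction onto $\bar A$. Lemma 4.1, applied to $Z\trianglelefteq A\le\mathrm{Aut}(F)$ with $X=\bar A$, shows that $A$ is an equivariant Lipschitz retract.

*Upper bounds.* Let $\delta$ be the distortion function of $\bar A$, and let $\alpha\in A$ have length $\ell$ in $\mathrm{Aut}(F)$. Lift a shortest word in $\bar A$ for $[\alpha]$ to an element $\alpha'\in A$. Then $|\alpha'|_A=O(\delta(\ell))$.

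The element $\alpha'^{-1}\alpha\in Z$ has length $O(\delta(\ell)+\ell)$ in $\mathrm{Aut}(F)$, and hence in $Z$. So $|\alpha|_A=O(\delta(\ell)+\ell)$. By Theorem A, this is linear in the exceptional case and at most exponential in general.

*The lower bound.* Suppose $\mathcal C$ is neither indecomposable nor exceptional. Take $F=B*D$ as at the end of Section 6, conjugated so that $w\in B$ or $w\in D$.

If $w\in B$, the automorphisms $\alpha_u$ lie in $A$. If $w\in D$, the automorphisms $g\mapsto u\alpha_u(g)u^{-1}$ lie in $A$. Both families satisfy (6.1), and both project to $[\alpha_u]$. Apply Proposition 6.3 with $H=\mathrm{Mc}(\mathcal C)$, which has finite index in $\bar A$. This gives elements of $A$ whose length is $O(k)$ in $\mathrm{Aut}(F)$ and at least a constant multiple of $5^k$ in $A$. ∎

## References

* [BI] B. Bowditch and F. Iezzi, *Projections of the sphere graph to the arc graph of a surface*, J. Topol. Anal. 10 (2018).
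* [CV] M. Culler and K. Vogtmann, *Moduli of graphs and automorphisms of free groups*, Invent. Math. 84 (1986).
* [Du] M. Dunwoody, *The accessibility of finitely presented groups*, Invent. Math. 81 (1985).
* [Fo] M. Forlini, *Splittings of free groups from arcs and curves*, arXiv:1511.09446.
* [GL] V. Guirardel and G. Levitt, *McCool groups of toral relatively hyperbolic groups*, Algebr. Geom. Topol. 15 (2015); arXiv:1408.0418.
* [GL2] V. Guirardel and G. Levitt, *Splittings and automorphisms of relatively hyperbolic groups*, Groups Geom. Dyn. 9 (2015); arXiv:1212.1434.
* [HH] U. Hamenstädt and S. Hensel, *Spheres and projections for Out(Fₙ)*, J. Topol. 8 (2015); arXiv:1109.2687.
* [HHP] T. Haettel, N. Hoda and H. Petyt, *Coarse injectivity, hierarchical hyperbolicity, and semihyperbolicity*, Geom. Topol. 27 (2023); arXiv:2009.14053.
* [HM] M. Handel and L. Mosher, *Lipschitz retraction and distortion for subgroups of Out(Fₙ)*, Geom. Topol. 17 (2013); arXiv:1009.5018.
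* [La] U. Lang, *Injective hulls of certain discrete metric spaces and groups*, J. Topol. Anal. 5 (2013); arXiv:1107.5971.
* [Le] G. Levitt, *Automorphisms of hyperbolic groups and graphs of groups*, Geom. Dedicata 114 (2005).
* [LS] R. Lyndon and P. Schupp, *Combinatorial Group Theory*, Springer, 1977.
* [Mc] J. McCool, *Some finitely presented subgroups of the automorphism group of a free group*, J. Algebra 35 (1975).
* [St] J. Stallings, *Whitehead graphs on handlebodies*, in Geometric Group Theory Down Under, de Gruyter, 1999.
* [Wi] D. Wigglesworth, *Distortion for abelian subgroups of Out(Fₙ)*, Internat. J. Algebra Comput. 28 (2018).
* [ZVC] H. Zieschang, E. Vogt and H.-D. Coldewey, *Surfaces and Planar Discontinuous Groups*, Lecture Notes in Math. 835, Springer, 1980.
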